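\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\op}{^{\textup{op}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
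\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Afin}{\mathcal{A}_{\textup{fin}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Quotient data and quotient toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in ZFC that every quotient of a Grothendieck topos is a Grothendieck topos; equivalently, every left exact idempotent comonad on a Grothendieck topos is accessible. From this we obtain a bijection between all the quotients of such a topos and certain arrows in it, which we call normal quotient data. This answers the second half of Lawvere's first problem, which asks for an internal parameterization of quotients. We then establish two limits to these results: in general no fixed set of objects can play for quotients the role that the subobject classifier plays for subtoposes, and the first theorem becomes equivalent to Vop\v{e}nka's principle when the right adjoint is omitted from the definition of a quotient.
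\end{abstract}

\tableofcontents

\section{Introduction}

This paper describes all the quotients of a Grothendieck topos $\cE$ in terms of arrows of $\cE$. By a quotient we mean a connected geometric morphism from $\cE$ to an elementary topos or, equivalently, a full coreflective subcategory of $\cE$ closed under finite limits.

For the dual notion the picture is classical: a subtopos of $\cE$ is again a Grothendieck topos, and it is encoded by a single arrow, its local operator. The first of Lawvere's open problems \cite{Lawvere} consists of two questions about quotients: whether some Grothendieck topos has more than a set of them, and whether they can be ``parameterized internally, as subtoposes are''. Kamio and Hora \cite{KH} answered the first question affirmatively, so that the parameters cannot form a set, and they note that no internal parameterization is known. Classifications have been obtained for hyperconnected quotients \cite{Rosenthal,Hora}, for atomic quotients \cite{Henry}, for essential quotients of presheaf toposes \cite{EV}, and for all the quotients of the topos of sets with an endomorphism \cite{HK}.

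The general case meets an obstacle of size. Nothing in the definition of a quotient says that it is generated by a set of its objects, that is, that it is a Grothendieck topos. This is known for hyperconnected quotients \cite{Rogers}. For arbitrary quotients it follows from Vop\v{e}nka's principle \cite{AR}, and also from a hypothesis on the regularity of ultrafilters \cite{AKT}. On the other hand, the analogous statement for surjections is false if there is a proper class of measurable cardinals, by an example of Reiterman \cite{Reiterman}.

In section \ref{sec:generators}, after the preliminaries of section \ref{sec:prelim}, we remove this obstacle: \emph{every quotient of a Grothendieck topos is a Grothendieck topos}, with no set-theoretic hypothesis (Theorem \ref{thm:main}). The size of the generators is controlled by that of one internal locale attached to the quotient.

In section \ref{sec:classification} we introduce the notion of \emph{quotient datum}. This is an arrow $L\to W^{\lambda}$ towards a power of a fixed object $W$, having a unique lifting property with respect to some finite limits of copies of $L$. We show that the quotients of $\cE$ correspond bijectively to the suitably normalized quotient data (Theorem \ref{thm:classification}).

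Section \ref{sec:rigid} shows that two features of these results cannot be avoided. The codomain of a datum has to vary: in a suitable presheaf topos, the coreflections of a fixed set of objects never suffice to tell all the quotients apart (Theorem \ref{thm:notest}). The right adjoint is also needed: the assertion that every full subcategory of a Grothendieck topos closed under finite limits and small colimits is a Grothendieck topos is equivalent to Vop\v{e}nka's principle (Theorem \ref{thm:vopenka}).

\section{Preliminaries}\label{sec:prelim}

\subsection*{Terminology}

We work in ZFC, statements about large categories being read as schemes about classes definable with parameters. The proofs apply equally to arbitrary classes in G\"odel--Bernays set theory with choice.

All subcategories are full and replete. A functor is \emph{left exact} if it preserves finite limits. An object of a topos is \emph{covered} by a class $\cS$ of objects if it is the codomain of an epimorphism from a small coproduct of members of $\cS$.

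Until the end of section \ref{sec:classification} we fix a small site $(\cC,J)$ and put $\cE=\Sh(\cC,J)$. We write $a$ for the associated sheaf functor, $l(c)$ for the sheaf associated with the presheaf represented by $c$, and $x\cdot f$ for the restriction of a section $x$ along an arrow $f$. Let $\kappa$ be the least infinite cardinal which is at least the number of arrows of $\cC$. The \emph{size} of a sheaf $X$ is the cardinal
\[
\|X\|=\kappa+\sum_{c\in\cC}|X(c)|.
\]

\subsection{Quotients and prequotients}

We follow the terminology of \cite{HK}.

\begin{defn}
A \emph{prequotient} of $\cE$ is a subcategory closed under finite limits and small colimits. A \emph{quotient} of $\cE$ is a prequotient whose inclusion has a right adjoint.
\end{defn}

Given a quotient $\cQ$, we write $G:\cE\to\cE$ for the right adjoint followed by the inclusion, and $\epsilon_X:GX\to X$ for the counit, which we call the \emph{coreflection} of $X$. The functor $G$ is left exact, and every arrow to $X$ from an object of $\cQ$ factors uniquely through $\epsilon_X$. Quotients correspond in this way to left exact idempotent comonads on $\cE$. They are therefore elementary toposes, and they are precisely the essential images of the inverse image functors of the connected geometric morphisms with domain $\cE$.

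\begin{lemma}\label{lem:giraud}
Let $\cP$ be a prequotient of $\cE$ and $\cS$ a set of objects of $\cP$ which covers every object of $\cP$. Then $\cP$ is a Grothendieck topos, it is a quotient of $\cE$, and it is the closure of $\cS$ under small colimits.
\end{lemma}

\begin{proof}
The exactness conditions in Giraud's theorem \cite[C2.2.8]{Elephant} involve only finite limits and small colimits, so $\cP$ inherits them from $\cE$. It is locally small and $\cS$ is a separating set, so $\cP$ is a Grothendieck topos. The inclusion preserves small colimits, and hence has a right adjoint.

Given $X$ in $\cP$, choose epimorphisms $X_0\to X$ and $X_1\to X_0\times_X X_0$, where $X_0$ and $X_1$ are coproducts of members of $\cS$. Then $X$ is the coequalizer of the resulting pair $X_1\rightrightarrows X_0$.
\end{proof}

\subsection{Sheaves of labellings}

For a set $I$, let $\widehat I$ be the presheaf on $\cC$ whose sections over $c$ are the functions $\phi$ from the set of arrows with codomain $c$ to $I$, with $(\phi\cdot f)(g)=\phi(f\circ g)$. We put
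\[
Z(I)=a(\widehat I\,).
\]
This defines a left exact functor $Z:\Set\to\cE$. In particular, for $S\subseteq I$ we may regard $Z(S)$ as a subsheaf of $Z(I)$. Writing $2=\{0,1\}$, we also put
\[
B=Z(2)\sqcup\coprod_{c\in\cC}l(c),\qquad W=\Omega^{B}.
\]
The singleton map embeds $B$, and hence $Z(2)$, in $W$.

For an infinite cardinal $\lambda$, the product $W^{\lambda}$ of $\lambda$ copies of $W$ is the power object of the coproduct $\lambda\cdot B$ of $\lambda$ copies of $B$. Thus $W^{\lambda}$ is injective, and $W^{\lambda}\times W^{\lambda}\cong W^{\lambda}$. Since $B$ has a global element, $\Omega$ embeds in $W^{\lambda}$.

\begin{lemma}\label{lem:Z}
\begin{enumerate}[(i)]
\item For any set $I$ and any $z\in Z(I)(c)$, there is $S\subseteq I$ such that $|S|\leq\kappa$ and $z\in Z(S)(c)$.
\item For any sheaf $X$ there are a non-empty set $I$ and a monomorphism $X\rightarrowtail Z(I)$ with the following property: whenever $\lambda$ is infinite and $S\subseteq I$ has at most $\lambda$ elements, $X\cap Z(S)$ embeds in $W^{\lambda}$.
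\end{enumerate}
\end{lemma}

\begin{proof}
(i) There is a covering sieve $T$ on $c$ such that, for each $f\in T$, the section $z\cdot f$ is the image of a section $\phi_f$ of $\widehat I$. Let $S$ be the union of the ranges of the functions $\phi_f$. Then $|S|\leq\kappa$, and $z\cdot f$ lies in $Z(S)$ for all $f\in T$. As $Z(S)$ is a subsheaf of $Z(I)$, it contains $z$.

(ii) Let $I$ be a non-empty set containing the disjoint union of the sets $X(c)$. Define $\iota:X\to\widehat I$ by $\iota(x)(f)=x\cdot f$. This is a morphism of presheaves, and it is monic because $\iota(x)(1_c)=x$. Applying $a$, we get a monomorphism $X\rightarrowtail Z(I)$.

The presheaf $X_S=\iota^{-1}(\widehat S)$ has all its sections in $S$, so it is an epimorphic image of a coproduct of at most $\lambda$ representables. Hence $Y=X\cap Z(S)\cong a(X_S)$ is an epimorphic image of a subobject $Y'$ of $\lambda\cdot B$. The singleton map, inverse image along $Y'\twoheadrightarrow Y$ and direct image along $Y'\rightarrowtail\lambda\cdot B$ give monomorphisms
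\[
Y\rightarrowtail\Omega^{Y}\rightarrowtail\Omega^{Y'}\rightarrowtail\Omega^{\lambda\cdot B}=W^{\lambda}.\qedhere
\]
\end{proof}

\section{Generators for a quotient topos}\label{sec:generators}

We now show that every quotient has a separating set. The plan is to replace each section of $GZ(I)$ by a section which involves only a bounded number of labels. This can be done compatibly with restriction and without changing the image of the section in $Z(I)$. The universal property of the coreflection then forces the operation to be the identity.

Let $I$ be a set with a distinguished element $\ast$, and $\lambda$ an infinite cardinal. We denote by $[I]^{\lambda}$ the directed set of the subsets of $I$ which contain $\ast$ and have at most $\lambda$ elements. For $S\in[I]^{\lambda}$, let $r_S:I\to I$ be the map which is the identity on $S$ and sends all the other elements to $\ast$.

\begin{lemma}\label{lem:truncation}
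Let $F:\Set\to\Set$ preserve finite products, and suppose that $|F(2)|\leq\lambda$. Then for each $x\in F(I)$ there is $S_0\in[I]^{\lambda}$ such that $F(r_S)(x)=F(r_{S_0})(x)$ for all $S\in[I]^{\lambda}$ containing $S_0$.
\end{lemma}

\begin{proof}
Let $\chi_S:I\to 2$ be the characteristic function of $S$, and put $b(S)=F(\chi_S)(x)$. Define $m:2\times I\to I$ by $m(1,i)=i$ and $m(0,i)=\ast$. Then $r_S=m\circ\langle\chi_S,1_I\rangle$, whence
\[
F(r_S)(x)=F(m)(b(S),x).
\]
So it is enough to show that $b$ is eventually constant on $[I]^{\lambda}$.

As $F$ preserves finite products, the operation $\vee$ of $2$ makes $F(2)$ a semilattice. If $S\subseteq T$ then $\chi_S\vee\chi_T=\chi_T$, so $b(S)\leq b(T)$. For each value $\beta$ of $b$, choose $S_{\beta}\in[I]^{\lambda}$ with $b(S_{\beta})=\beta$. There are at most $\lambda$ such values, so the union $S_0$ of the $S_\beta$ belongs to $[I]^{\lambda}$. For $S\supseteq S_0$ we have
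\[
b(S)=b(S_{b(S)})\leq b(S_0)\leq b(S).\qedhere
\]
\end{proof}

\begin{defn}
The \emph{weight} of a quotient $\cQ$ of $\cE$ is the cardinal $\|GW\|$.
\end{defn}

The object $GW$ represents the functor $X\mapsto\Sub_{\cE}(X\times B)$ on $\cQ$. It is thus the frame of the internal locale of $\cQ$ associated with the composite geometric morphism $\cE/B\to\cE\to\cQ$.

\begin{thm}\label{thm:main}
Let $\cQ$ be a quotient of $\cE$ of weight at most $\lambda$. Then every object of $\cQ$ is a union of subobjects which belong to $\cQ$ and embed in $W^{\lambda}$. In particular, every quotient of a Grothendieck topos is a Grothendieck topos.
\end{thm}

\begin{proof}
Let $X$ be an object of $\cQ$. Choose $X\rightarrowtail Z(I)$ as in Lemma \ref{lem:Z}(ii), and an element $\ast\in I$.

For $c\in\cC$, the functor $F_c=GZ(-)(c):\Set\to\Set$ is left exact. Since $Z(2)$ embeds in $W$ and $G$ preserves monomorphisms, we have $|F_c(2)|\leq\lambda$. By Lemma \ref{lem:truncation} we may therefore define, for $x\in GZ(I)(c)$,
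\[
\theta_c(x)=GZ(r_S)_c(x)\qquad\text{for all sufficiently large }S\in[I]^{\lambda}.
\]
Given $f:c'\to c$, take $S$ large enough for both $x$ and $x\cdot f$. As $GZ(r_S)$ is a morphism of sheaves, we get $\theta_{c'}(x\cdot f)=\theta_c(x)\cdot f$. So $\theta$ is an endomorphism of $GZ(I)$ in $\cE$.

Write $\epsilon$ for the coreflection of $Z(I)$. By Lemma \ref{lem:Z}(i) and the inequality $\kappa\leq\lambda$, the section $\epsilon_c(x)$ lies in $Z(S)$ for all large $S\in[I]^{\lambda}$, and it is then fixed by $Z(r_S)$. Hence, for large $S$, the naturality of the counit gives
\[
\epsilon_c(\theta_c(x))=Z(r_S)_c(\epsilon_c(x))=\epsilon_c(x).
\]
Thus $\epsilon\circ\theta=\epsilon$. But $GZ(I)$ belongs to $\cQ$, so $\epsilon$ factors through itself in only one way. We conclude that $\theta$ is the identity.

Since $r_S$ factors through the inclusion of $S$, it follows that every section of $GZ(I)$ lies in one of the subsheaves $GZ(S)$:
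\[
GZ(I)=\bigcup_{S\in[I]^{\lambda}}GZ(S).
\]
We pull this union back along $GX\rightarrowtail GZ(I)$. As $G$ preserves pullbacks and $\epsilon_X$ is invertible, we find that $X$ is the union of the subobjects
\[
Y_S=G(X\cap Z(S))\rightarrowtail GX\cong X,
\]
each of which belongs to $\cQ$. The displayed monomorphism factors through the coreflection $Y_S\to X\cap Z(S)$, which is therefore monic. So $Y_S$ embeds in $W^{\lambda}$, by the choice of $X\rightarrowtail Z(I)$.

The subobjects of $W^{\lambda}$ form a set, so the last assertion follows from Lemma \ref{lem:giraud}.
\end{proof}

\begin{cor}\label{cor:accessible}
\begin{enumerate}[(i)]
\item A prequotient of a Grothendieck topos is a quotient if and only if it has a separating set.
\item Every left exact idempotent comonad on a Grothendieck topos is accessible.
\end{enumerate}
\end{cor}

\begin{proof}
The inclusion of a prequotient preserves coproducts and epimorphisms, so a separating set covers all of its objects. Hence (i) follows from Lemma \ref{lem:giraud} and Theorem \ref{thm:main}. By the theorem, a comonad as in (ii) is induced by an adjunction between locally presentable categories, and both functors in such an adjunction are accessible \cite[2.23]{AR}.
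\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item For a hyperconnected quotient, the last assertion of the theorem is contained in \cite[Theorem 1.53]{Rogers}. In that case $\cQ$ is closed under subobjects, so it contains the subsheaf generated by any section of one of its objects. This is what fails for a general quotient.

\item Under Vop\v{e}nka's principle, every subcategory of a locally presentable category closed under colimits is coreflective and locally presentable \cite[6.28, 6.29]{AR}. In another direction, Ad\'amek, Koubek and Trnkov\'a \cite{AKT} proved it consistent that every left exact functor from a presheaf category to $\Set$ is a small colimit of representables. Applied to the functors $X\mapsto G(aX)(c)$, this makes $G$ accessible. So Corollary \ref{cor:accessible}(ii) was available under either hypothesis; the point of Theorem \ref{thm:main} is that neither is needed.

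\item Studying an element of $F(I)$ through the subsets $S$ for which it lies in $F(S)$ is standard in the theory of left exact set functors (cf.\ \cite{Blass,AKT}). Such subsets need not have bounded size: from a proper class of measurable cardinals, Reiterman \cite{Reiterman} constructs a left exact $F:\Set\to\Set$ which is not accessible. The topos $(\Set\downarrow F)$ obtained by glueing along $F$ then receives a surjection from $\Set\times\Set$ without being a Grothendieck topos. Our proof uses connectedness to know that $\theta$, which is constructed in $\cE$, is an arrow of $\cQ$.
\end{enumerate}
\end{remarks}

\section{Classifying quotient toposes}\label{sec:classification}

Our next task is to characterize the arrows which occur as the coreflection of $W^{\lambda}$ in some quotient, and to rebuild a quotient from such an arrow.

Given an arrow $\epsilon:L\to W^{\lambda}$, we say that an object $X$ is \emph{colocal} for $\epsilon$ if every arrow $X\to W^{\lambda}$ factors uniquely through $\epsilon$. A subobject of $X$ is an \emph{$L$-subobject} if it is the equalizer of two arrows $X\rightrightarrows L$. Pullbacks of $L$-subobjects are clearly $L$-subobjects.

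\begin{defn}\label{def:datum}
Let $\lambda\geq\kappa$ be a cardinal. A \emph{quotient datum of degree $\lambda$} in $\cE$ is an arrow $\epsilon:L\to W^{\lambda}$ for which the following objects are colocal:
\begin{enumerate}[(i)]
\item the terminal object $1$ and the product $L\times L$;
\item the equalizer of any two endomorphisms of $L$.
\end{enumerate}
Two data are \emph{isomorphic} if they have the same degree $\lambda$ and are isomorphic in $\cE/W^{\lambda}$. We denote by $\cS(\epsilon)$ the class of objects isomorphic to an equalizer as in (ii), and by $\cQ(\epsilon)$ the closure of $\cS(\epsilon)$ under small colimits.
\end{defn}

The object $L$ itself belongs to $\cS(\epsilon)$. Note also that the coreflection of $W^{\lambda}$ in any quotient is a quotient datum, because the objects in (i) and (ii) then belong to the quotient.

\begin{lemma}\label{lem:datum}
Let $\epsilon:L\to W^{\lambda}$ be a quotient datum.
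\begin{enumerate}[(i)]
\item We have $L\times L\cong L$. Hence the intersection of two $L$-subobjects of an object is an $L$-subobject.
\item If $Y\rightarrowtail X$ is a monomorphism between colocal objects, then $Y$ is an $L$-subobject of $X$, and every arrow $Y\to L$ extends to $X$.
\item The class $\cS(\epsilon)$ is closed under finite products and under taking $L$-subobjects.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The objects $L$ and $L\times L$ are colocal. On the category of colocal objects they represent the functors $\Hom(-,W^{\lambda})$ and $\Hom(-,W^{\lambda}\times W^{\lambda})$, which are isomorphic.

(ii) As $\Omega$ embeds in $W^{\lambda}$, the subobject $Y$ is the equalizer of two arrows $X\rightrightarrows W^{\lambda}$. Since $X$ is colocal, these have the form $\epsilon u$ and $\epsilon v$ for some $u,v:X\to L$. The equalizer of $u$ and $v$ is contained in $Y$. It also contains $Y$, by the uniqueness of factorizations for the colocal object $Y$.

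Given $w:Y\to L$, the arrow $\epsilon w$ extends to $X$, as $W^{\lambda}$ is injective. The extension has the form $\epsilon w'$, and $w'$ restricts to $w$ on $Y$, again by uniqueness.

(iii) Since $W^{\lambda}$ has a global element and $1$ is colocal, there is an arrow $1\to L$, which is an $L$-subobject by (ii). The product of two $L$-subobjects of $L$ is an intersection of two $L$-subobjects of $L\times L\cong L$, so it belongs to $\cS(\epsilon)$ by (i).

Finally, let $Y$ be an $L$-subobject of $L$, and $Y'$ the equalizer of $u,v:Y\to L$. By (ii), $u$ and $v$ extend to endomorphisms of $L$. Then $Y'$ is the intersection of $Y$ with the equalizer of these extensions, and (i) applies.
\end{proof}

\begin{prop}\label{prop:datum}
For any quotient datum $\epsilon:L\to W^{\lambda}$, the subcategory $\cQ(\epsilon)$ is a quotient of $\cE$, and $\epsilon$ is the coreflection of $W^{\lambda}$ in it.
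\end{prop}

\begin{proof}
Consider the following properties of an object $X$:
\begin{enumerate}[(1)]
\item $X$ is colocal;
\item $X$ is covered by $\cS(\epsilon)$;
\item every $L$-subobject of $X$ belongs to $\cQ(\epsilon)$.
\end{enumerate}
They hold for the members of $\cS(\epsilon)$, the third by Lemma \ref{lem:datum}(iii). Each of them passes to small colimits. This is clear for (1) and (2). For (3), colimits in $\cE$ are stable under pullback, so an $L$-subobject of the colimit of a diagram $(X_i)$ is the colimit of its pullbacks to the $X_i$, and these are $L$-subobjects. Hence every object of $\cQ(\epsilon)$ has all three properties.

The class $\cS(\epsilon)$ is closed under finite products, and binary products in $\cE$ preserve colimits in each variable. So $\cQ(\epsilon)$ is closed under finite products.

For $X'$ in $\cQ(\epsilon)$, both $X'$ and $X'\times X'$ are thus colocal, and the diagonal is an $L$-subobject of $X'\times X'$ by Lemma \ref{lem:datum}(ii). The equalizer of a pair $X\rightrightarrows X'$ in $\cQ(\epsilon)$ is a pullback of this diagonal. It is therefore an $L$-subobject of $X$, and it belongs to $\cQ(\epsilon)$ by (3).

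We have shown that $\cQ(\epsilon)$ is a prequotient. The class $\cS(\epsilon)$ is essentially small, so $\cQ(\epsilon)$ is a quotient by (2) and Lemma \ref{lem:giraud}. As it contains $L$, property (1) says that $\epsilon$ is the coreflection of $W^{\lambda}$.
\end{proof}

It remains to select one degree for each quotient. Let $\delta:W\to W^{\lambda}$ be the diagonal and $\pi:W^{\lambda}\to W$ the first projection. For a quotient datum $\epsilon:L\to W^{\lambda}$, let $e:L\to L$ be the unique arrow such that $\epsilon e=\delta\pi\epsilon$, and let $L_0$ be the equalizer of $e$ and $1_L$.

\begin{defn}
A quotient datum of degree $\lambda$ is \emph{normal} if $\|L_0\|=\lambda$.
\end{defn}

\begin{thm}\label{thm:classification}
The quotients of $\cE$ correspond bijectively to the isomorphism classes of normal quotient data in $\cE$. To a quotient of weight $\lambda$ corresponds the coreflection of $W^{\lambda}$ in it, and to a normal datum $\epsilon$ corresponds the quotient $\cQ(\epsilon)$.

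Moreover, for each cardinal $\lambda$ there is only a set of quotients of weight at most $\lambda$.
\end{thm}

\begin{proof}
Suppose that $\epsilon:L\to W^{\lambda}$ is the coreflection in a quotient $\cQ$. Then $e=G(\delta\pi)$. As $\delta$ is the equalizer of $\delta\pi$ and the identity, and $G$ is left exact, we have $L_0\cong GW$. So $\epsilon$ is normal if and only if $\cQ$ has weight $\lambda$.

Let $\epsilon$ be a normal datum of degree $\lambda$. By Proposition \ref{prop:datum} and this observation, $\cQ(\epsilon)$ is a quotient of weight $\lambda$, and the datum associated with it is $\epsilon$.

Conversely, let $\cQ$ be a quotient of weight $\lambda$, and let $\epsilon:L\to W^{\lambda}$ be the coreflection. It is a normal datum, and $\cS(\epsilon)\subseteq\cQ$. Let $Y$ be an object of $\cQ$ which embeds in $W^{\lambda}$. The embedding factors through $\epsilon$ by a monomorphism $Y\rightarrowtail L$, so $Y$ belongs to $\cS(\epsilon)$ by Lemma \ref{lem:datum}(ii). By Theorem \ref{thm:main}, it follows that $\cS(\epsilon)$ covers every object of $\cQ$. Hence $\cQ=\cQ(\epsilon)$, by Lemma \ref{lem:giraud}.

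Finally, by Theorem \ref{thm:main} and Lemma \ref{lem:giraud}, a quotient of weight at most $\lambda$ is the closure under colimits of a set of subobjects of $W^{\lambda}$. There is only a set of such sets.
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item Lawvere's question is informal, so we spell out the sense in which this parameterization is internal. A parameter is a single arrow of $\cE$. The conditions of Definition \ref{def:datum} form one first-order formula in the language of categories, in which the only objects that occur are $W^{\lambda}$ and finite limits of copies of $L$. We do not claim that they are stable under slicing, and normality is a condition on cardinalities. The parameters form a proper class in general, as they must by \cite{KH}.

\item The hyperconnected quotients are those whose datum is monic. Indeed, the counit of a hyperconnected morphism is monic \cite[A4.6.6]{Elephant}. Conversely, if the coreflection of $W^{\lambda}$ is monic, then so is that of its subobject $\Omega$. Any subobject of an object $X$ of $\cQ$ is then the equalizer of two arrows $X\rightrightarrows G\Omega$, and so belongs to $\cQ$. These quotients have weight at most $\|W\|$, in agreement with the fact that they form a set \cite{Rosenthal,Hora}.
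\end{enumerate}
\end{remarks}

\section{Quotients built from rigid graphs}\label{sec:rigid}

The two results of this section rest on one construction. It is a many-sorted version, with constants, of the construction of Kamio and Hora \cite{KH}. The use of rigid relations and of minimal supports comes from their paper, and the countable and binary products in the proof of Proposition \ref{prop:embedding} take the place of their pairing functions.

\subsection{An embedding theorem}

A \emph{graph} is a set with a binary relation. We call a family of graphs $(V_{\alpha},R_{\alpha})$ \emph{rigid} if each of them has at least two vertices and the only homomorphisms between members of the family are the identities. Such graphs have no loops. There is a rigid graph on every infinite set \cite{VPH}. \emph{Vop\v{e}nka's principle} is the statement that there is no rigid proper class of graphs \cite[Chapter 6]{AR}.

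By a \emph{structure} we shall mean a set with one binary and two quaternary relations. Let $\cK$ be a small category equivalent to that of non-empty, at most countable structures and homomorphisms, and put
\[
\cU=[\cK\op,\Set].
\]
Each structure $A$ gives an object $NA=\Hom(-,A)$ of $\cU$. The functor $N$ preserves products, and it is full and faithful. Indeed, an arrow $NA\to NA'$ is given by composition with its component $A\to A'$ at the one-point structure with empty relations, and its components at finite structures show that this map is a homomorphism.

Fix a rigid family of graphs. Let $A_{\alpha}$ be the set $V_{\alpha}$, equipped with the union of $R_{\alpha}$ and the diagonal and with the relations
\[
\rho=\{(s,t,u,v)\mid s=t\text{ or }u=v\},\qquad
\sigma=\{(s,t,u,v)\mid s\neq t\text{ or }u=v\}.
\]
The relation $\rho$ is the standard device of clone theory for making operations essentially unary. Every constant map to $A_{\alpha}$ is a homomorphism.

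\begin{lemma}\label{lem:polymorphisms}
Every homomorphism $h:A_{\alpha_1}\times\dots\times A_{\alpha_n}\to A_{\gamma}$ is either constant or the projection on a factor with $\alpha_i=\gamma$.
\end{lemma}

\begin{proof}
Suppose that $h$ depends on two coordinates $i\neq j$. Then there are $x,x'$ differing only at $i$ and $y,y'$ differing only at $j$ such that $h(x)\neq h(x')$ and $h(y)\neq h(y')$. The quadruple $(x,x',y,y')$ satisfies $\rho$ in each coordinate, while its image does not satisfy $\rho$. This is impossible.

So, if $h$ is not constant, it is a projection followed by a non-constant map $g:A_{\alpha_i}\to A_{\gamma}$. This map is a homomorphism, since constants provide a section of the projection. As $g$ preserves $\sigma$, it is injective. As $R_{\alpha_i}$ has no loops, $g$ is then a homomorphism of graphs, and hence an identity.
\end{proof}

Let $\Lambda$ be a set of indices of the family. Let $\cA$ be the category whose objects are the families of sets $Y=(Y_{\alpha})_{\alpha\in\Lambda}$ equipped with injections $V_{\alpha}\to Y_{\alpha}$. The values of these injections are called \emph{constants}, and the arrows of $\cA$ are the families of maps which commute with the injections. A subobject of $Y$ is a family of subsets containing all the constants. We write $n(Y)$ for the total number of non-constant elements of $Y$, we call $Y$ \emph{finite} if $n(Y)$ is finite, and we denote by $\Afin$ the essentially small category of finite objects.

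Each functor $F:\Afin\to\Set$ extends to $\cA$: we let $F(Y)$ be the directed colimit of the sets $F(P)$ over the finite subobjects $P$ of $Y$. For fixed $Y$, the functor $F\mapsto F(Y)$ preserves finite limits and small colimits.

Define $D:\cK\op\to\cA$ by $D(c)=(\Hom(c,A_{\alpha}))_{\alpha\in\Lambda}$, the constants being the constant maps. This functor sends non-empty countable disjoint unions to products. We obtain a functor
\[
\Phi:[\Afin,\Set]\to\cU,\qquad \Phi(F)=F\circ D,
\]
which preserves finite limits and small colimits. Writing $H_P=\cA(P,-)$, its right adjoint is given by $\Phi_{\ast}(X)(P)=\Hom(\Phi(H_P),X)$.

\begin{prop}\label{prop:embedding}
The functor $\Phi$ is full and faithful. Its essential image $\cQ_{\Lambda}$ is a quotient of $\cU$, and it is the closure under small colimits of the finite products of the objects $NA_{\alpha}$ for $\alpha\in\Lambda$.
\end{prop}

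\begin{proof}
If the non-constant elements of a finite object $P$ have indices $\alpha_1,\dots,\alpha_n$, then $\Phi(H_P)\cong NA_{\alpha_1}\times\dots\times NA_{\alpha_n}$. By Lemma \ref{lem:polymorphisms}, the arrows from this object to $NA_{\gamma}$ correspond bijectively to the elements of $P_{\gamma}$. So $\Phi$ is full and faithful on the representables $H_P$. Since $\Phi$ preserves colimits, all the assertions will follow once we show that, for each $F$ and each finite $P$, the map
\begin{equation}\label{eq:comparison}
F(P)\to\Hom(\Phi(H_P),\Phi(F)),\qquad t\mapsto\big(x\mapsto F(x)(t)\big)
\end{equation}
is bijective. Here $x$ ranges over the arrows $P\to D(c)$, for $c\in\cK$.

We begin with supports. Choose a constant $v_{\alpha}$ for each $\alpha$. For a finite subobject $S$ of $Y$, let $e_S:Y\to Y$ fix $S$ and send all the other elements to the chosen constants. This gives a retraction of $Y$ on $S$. So $F(S)\to F(Y)$ is injective, and its image consists of the elements fixed by $F(e_S)$. As $e_Se_{S'}=e_{S\cap S'}$, each $t\in F(Y)$ comes from a least finite subobject $\supp(t)$. For any arrow $m:Y\to Y'$ we have $\supp(F(m)(t))\subseteq m(\supp(t))$. Consequently:
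\begin{enumerate}
\item[$(\dagger)$] $n(\supp(F(m)(t)))\leq n(\supp(t))$, and in case of equality $m$ restricts to an isomorphism $\supp(t)\to\supp(F(m)(t))$.
\end{enumerate}

If $c$ is a large enough finite structure with empty relations, there is an injective arrow $x:P\to D(c)$. Then $F(x)$ is injective, and hence so is \eqref{eq:comparison}.

For surjectivity, let $f:\Phi(H_P)\to\Phi(F)$. We claim that the numbers $n(\supp(f(x)))$ are bounded. Any sequence of arrows $x_k:P\to D(c_k)$ defines an arrow $x$ from $P$ to $\prod_kD(c_k)=D(\coprod_kc_k)$. By the naturality of $f$ and $(\dagger)$, we have $n(\supp(f(x_k)))\leq n(\supp(f(x)))$ for all $k$, which proves the claim.

Choose $x_0:P\to D(c_0)$ for which this number is largest. Put $S=\supp(f(x_0))$, and let $t\in F(S)$ be the element with image $f(x_0)$. Given $x:P\to D(c)$, consider
\[
\langle x_0,x\rangle:P\to D(c_0)\times D(c)=D(c_0\sqcup c).
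\]
The projections $p_1$ and $p_2$ send $f(\langle x_0,x\rangle)$ to $f(x_0)$ and $f(x)$ respectively. By $(\dagger)$ and the choice of $x_0$, the projection $p_1$ maps $\supp(f(\langle x_0,x\rangle))$ isomorphically onto $S$. Let $s_x:S\to D(c_0)\times D(c)$ be the inverse of this isomorphism followed by the inclusion. Then $f(\langle x_0,x\rangle)=F(s_x)(t')$ for some $t'\in F(S)$, and applying $F(p_1)$ shows that $t'=t$. Putting $g(x)=p_2\circ s_x$, we obtain
\[
f(x)=F(g(x))(t).
\]

The assignment $g$ is natural. Indeed, given $u:c'\to c$, put $x'=D(u)\circ x$ and $m=1\times D(u)$. Then $F(m)$ sends $f(\langle x_0,x\rangle)$ to $f(\langle x_0,x'\rangle)$. The supports of both elements are isomorphic to $S$, so by $(\dagger)$ the arrow $m$ maps the first onto the second. As $m$ commutes with the first projections, $s_{x'}=m\circ s_x$, and hence $g(x')=D(u)\circ g(x)$.

Thus $g$ is an arrow $\Phi(H_P)\to\Phi(H_S)$. By the first paragraph, there is $k:S\to P$ such that $g(x)=x\circ k$ for all $x$. So $f$ is the image of $F(k)(t)$ under \eqref{eq:comparison}.
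\end{proof}

\subsection{The absence of a universal test object}

A subtopos is determined by the reflection of the single object $\Omega$. The existence of a proper class of quotients does not rule out a similar statement for quotients, since a fixed object may have a proper class of coreflections. That statement is nevertheless false.

\begin{thm}\label{thm:notest}
For every set $\cT$ of objects of $\cU$, there are two distinct quotients of $\cU$ in which each member of $\cT$ has the same coreflection.
\end{thm}

\begin{proof}
Let $\mu$ be an infinite cardinal such that $|\Hom(1,X)|\leq\mu$ for all $X\in\cT$. We apply Proposition \ref{prop:embedding} to a single rigid graph with more than $\mu$ vertices. Let $P_0$ be the object of $\cA$ which has only constants, so that $\Phi(H_{P_0})=1$.

For $F:\Afin\to\Set$, call $t\in F(P)$ \emph{narrow} if the set $\{F(k)(t)\mid k:P\to P_0\}$ has at most $\mu$ elements. The narrow elements form a subfunctor of $F$, and they are preserved by natural transformations. So the category $\cH$ of the functors all of whose elements are narrow is coreflective in $[\Afin,\Set]$. It is also closed under subobjects and finite products. Hence the essential image $\cQ'$ of $\cH$ under $\Phi$ is a quotient of $\cU$ contained in $\cQ_{\Lambda}$.

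If $n(P)=1$, there are more than $\mu$ arrows $P\to P_0$, so $H_P$ does not belong to $\cH$. Thus $\cQ'\neq\cQ_{\Lambda}$.

On the other hand, for $X\in\cT$ the set $\Phi_{\ast}(X)(P_0)=\Hom(1,X)$ has at most $\mu$ elements, so $\Phi_{\ast}(X)$ belongs to $\cH$. The coreflection $\Phi\Phi_{\ast}(X)\to X$ in $\cQ_{\Lambda}$ therefore has its domain in $\cQ'$, and is also the coreflection of $X$ in $\cQ'$.
\end{proof}

\begin{remark}
So the objects $W^{\lambda}$ in Theorem \ref{thm:classification} cannot be replaced by one object chosen in advance. Two successive coreflections always suffice to identify a quotient: that of $W$ determines a cardinal $\lambda$, and that of $W^{\lambda}$ determines the quotient.
\end{remark}

\subsection{Prequotients and Vop\v{e}nka's principle}

Hora and Kamio \cite{HK} show that, in the topos of sets with an endomorphism, every prequotient is a quotient. For arbitrary Grothendieck toposes this is a large cardinal axiom.

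\begin{thm}\label{thm:vopenka}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item Vop\v{e}nka's principle holds;
\item every prequotient of a Grothendieck topos is a quotient;
\item every prequotient of a Grothendieck topos is a Grothendieck topos;
\item every prequotient of $\cU$ is a quotient.
\end{enumerate}
\end{thm}

\begin{proof}
Under (i), every subcategory of a locally presentable category closed under small colimits is coreflective \cite[6.28]{AR}, which gives (ii). Conditions (ii) and (iii) are equivalent by Theorem \ref{thm:main} and Corollary \ref{cor:accessible}(i), and (iv) is a particular case of (ii).

Suppose that (i) fails, and take a rigid proper class of graphs. By the description in Proposition \ref{prop:embedding}, the quotients $\cQ_{\Lambda}$ increase with the set of indices $\Lambda$. Let $\cP$ be their union. Every small diagram in $\cP$ lies in some $\cQ_{\Lambda}$, so $\cP$ is a prequotient of $\cU$.

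If $\cP$ were a quotient then, by Theorem \ref{thm:main} and Lemma \ref{lem:giraud}, it would be the closure of a set of objects under colimits. It would thus be equal to some $\cQ_{\Lambda}$. Take an index $\gamma\notin\Lambda$. Then $NA_{\gamma}$ would be covered by finite products of objects $NA_{\alpha}$ with $\alpha\in\Lambda$. By Lemma \ref{lem:polymorphisms}, every arrow from such a product to $NA_{\gamma}$ is induced by a constant map. Epimorphisms of presheaves are pointwise surjective, so every homomorphism from an object of $\cK$ to $A_{\gamma}$ would be constant. This is false for the two-element structure with empty relations. Hence (iv) fails.
\end{proof}

\end{document}
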